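\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hY}{\widehat Y}
\renewcommand{\vec}[1]{\mathbf{#1}}

\begin{document}

\title{The hydrogen atom in weak crossed fields:\\
an exponentially small bound on the\\ irregular part of phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the exact classical dynamics of the three-dimensional hydrogen atom in perpendicular electric and magnetic fields of scaled strength $\eps$. We prove that KAM tori fill the bounded energy shell up to a set of measure $e^{-\gamma/\eps}$. The estimate includes the neighbourhoods of separatrices and bifurcations, holds for every ratio of the fields except two, and is uniform up to the Stark and Zeeman limits. At the two exceptional ratios we obtain the bound $O(\sqrt\eps)$.
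\end{abstract}

\section{Introduction}

A highly excited hydrogen atom in crossed electric and magnetic fields is one of the simplest physical systems with three degrees of freedom and no continuous symmetry. Its invariant tori do not divide the energy shell, so regular and diffusing orbits may be interwoven everywhere. How much of the shell belongs to each kind? For weak fields this is a question of celestial mechanics. The electron moves on a Kepler ellipse, the ellipse precesses slowly, and the precession is modulated on a third, still slower time scale.

Berglund and Uzer \cite{BU01} averaged over the Kepler motion and classified the main periodic orbits of the resulting system. They averaged a second time when one field dominates, and used numerical Poincar\'e sections in between. They expected some of the averaged tori to survive in the full system, and found the chaotic layers to be most prominent for comparable fields. The passage to the unaveraged dynamics was left open.

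The averaged problem is by now well understood. Its first-order term goes back to Pauli \cite{P26} and its second-order term to Solov'ev \cite{S83}. Cushman and Sadovski\'{\i} \cite{CS00} analysed the integrable second normal form for all ratios of the fields and showed that it has monodromy in an interval of ratios. The ends of this interval are Hamiltonian Hopf bifurcations \cite{ECS04}; see \cite{ES10} for a review. Fass\`o, Fontanari and Sadovski\'{\i} \cite{FFS15} constructed normal forms of the averaged system with exponentially small remainders. Gekle, Main, Bartsch and Uzer \cite{GMBU07} reconstructed tori of the full system numerically from its periodic orbits. We know of no theorem on the measure of these tori.

General KAM theory gives part of what is needed. For properly degenerate systems with two degrees of freedom, Neishtadt \cite{N81} showed that the gaps between tori are exponentially small, away from the separatrices of the averaged system. The theorem of Han, Li and Yi \cite{HLY10}, applied to a perturbed Kepler problem in \cite{MPY14}, allows several time scales. It bounds the gaps by a power of $\eps$, in a fixed region of regular tori where a twist condition has been checked. Biasco and Chierchia \cite{BC20,BC23} control the twist up to the separatrices, but for generic Hamiltonians of the form $\frac12p^2+\eps f(q)$.

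Here we prove an exponential bound on the whole energy shell of the crossed-fields problem. The difficulty is that the twist has to be controlled at exponentially small distances from the singular fibres, whereas the normal form is known explicitly only up to an error $O(\eps)$. We overcome it by showing that the twist of the \emph{high-order} normal form is a quadratic form in two elliptic integrals. Eliminating these integrals leaves a single holomorphic function, whose nonvanishing can be checked at $\eps=0$. The use of Picard--Fuchs equations to verify twist conditions is due to Horozov \cite{H90}.

We work in atomic units, with $B>0$, $F\ge0$ and
\begin{equation}\label{H}
H=\frac12p^2-\frac1r+\frac B2L_z+\frac{B^2}8(x^2+y^2)+Fx .
\end{equation}
At the energy $-1/(2\Lambda^2)$, the scaled strength $\eps$ and the angle $\theta\in[0,\frac\pi2)$ are defined by
\begin{equation}
\Lambda^3B=2\eps\cos\theta,\qquad 3\Lambda^4F=2\eps\sin\theta .
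\end{equation}
Thus $\theta=0$ is the Zeeman effect and $\theta\to\frac\pi2$ is the Stark limit. For small $\eps$ the energy surface has a component $\Sigma$ of orbits bound to the nucleus, which is compact once collisions are regularized. By a \emph{KAM torus} we mean an invariant analytic Lagrangian $3$-torus on which the regularized flow is analytically conjugate to a Diophantine linear flow. Let $\cM(\eps,\theta)$ be the normalized microcanonical measure of the set of points of $\Sigma$ that lie on no KAM torus. The two exceptional ratios are given by
\begin{equation}\label{exc}
\tan^2\theta_1=\sqrt2-1,\qquad\tan^2\theta_2=\sqrt6+1 .
\end{equation}

\begin{theorem}\label{main}
\begin{enumerate}
\item Let $\Theta\subset[0,\frac\pi2]$ be a compact set containing neither $\theta_1$ nor $\theta_2$. There are $\gamma,\eps_0>0$ such that
\[
\cM(\eps,\theta)\le e^{-\gamma/\eps}\qquad\text{for all }0<\eps\le\eps_0,\ \theta\in\Theta\setminus\{\tfrac\pi2\}.
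\]
\item There is a constant $C$ such that $\cM(\eps,\theta)\le C(\eps+|\theta-\theta_j|)^{1/2}$ for $j=1,2$, all $\theta$ and all small $\eps$.
\end{enumerate}
In particular, $\sup_\theta\cM(\eps,\theta)\to0$ as $\eps\to0$.
\end{theorem}

Section \ref{s2} constructs an integrable system exponentially close to \eqref{H} and locates the orbits of \cite{BU01} in it. Section \ref{s3} studies its twist. The theorem is proved in Section \ref{s4}. Estimates of a standard kind and the computation of the normal form are collected in the appendices. The letter $C$ denotes positive constants that may change from line to line.

\section{The averaged dynamics}\label{s2}

\subsection{Regularized variables}

The scaling $\vec r\mapsto\Lambda^2\vec r$, $\vec p\mapsto\vec p/\Lambda$ reduces the problem to $\Lambda=1$. We write $c=\cos\theta$, $s=\sin\theta$ and $\kappa=c^2$. After dividing the time element by $r$, the motion at $H=-\frac12$ becomes the motion at $K=1$ of
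\begin{equation}
K=1+r(H+\tfrac12)=n+\eps V_1+\eps^2V_2,
\end{equation}
where
\begin{equation}
n=\tfrac12r(p^2+1),\qquad V_1=r(cL_z+\tfrac23sx),\qquad V_2=\tfrac12c^2r(x^2+y^2).
\end{equation}
The microcanonical measure of $H$ has the bounded density $r$ with respect to that of $K$, so it suffices to estimate the latter.

The flow of $n$ is $2\pi$-periodic. It conserves the angular momentum $\vec L$ and the Runge--Lenz vector $\vec A=\frac12(p^2-1)\vec r-(\vec r\cdot\vec p)\vec p$. The vectors $\vec J_{1,2}=\frac12(\vec L\pm\vec A)$ are two commuting spins of length $n/2$. Let $(x_j,y_j,z_j)$ be the components of $\vec J_j$ in the frame
\[
(c,0,\pm s),\qquad(0,1,0),\qquad(\mp s,0,c),
\]
with the upper sign for $j=1$. We put
\begin{equation}
\begin{gathered}
\mu=z_1+z_2=cL_z-sA_x,\qquad u=z_1-z_2=cA_z-sL_x,\\
w+\ii v=(x_1-\ii y_1)(x_2+\ii y_2)=\sqrt P\,e^{\ii\varphi}.
\end{gathered}
\end{equation}
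The functions $u,w,v$ commute with $n$ and $\mu$, and
\begin{equation}\label{P}
w^2+v^2=P=\tfrac1{16}\bigl[(n+\mu)^2-u^2\bigr]\bigl[(n-\mu)^2-u^2\bigr],
\end{equation}
\begin{equation}\label{br}
\{w,u\}=2v,\qquad\{v,u\}=-2w,\qquad\{w,v\}=P_u .
\end{equation}
The reflection $z\mapsto-z$ acts by $(u,w,v)\mapsto(-u,w,-v)$. The reflection $y\mapsto-y$, combined with time reversal, acts by $(u,w,v)\mapsto(u,w,-v)$. Both preserve $K$, $n$ and $\mu$.

The Kustaanheimo--Stiefel transformation \cite{KS65,K82} identifies the regularized phase space with the symplectic reduction of $\mathbb C^4\setminus\{0\}$, $\{\zeta_j,\bar\zeta_j\}=-\ii$, at the zero level of
\[
\xi=|\zeta_1|^2+|\zeta_2|^2-|\zeta_3|^2-|\zeta_4|^2 .
\]
The functions $r,\vec r,\vec L,\vec A$ become quadratic forms commuting with $\xi$, so $K$ is a polynomial. We choose the basis so that $n=\frac12\sum|\zeta_j|^2$, $z_1=\frac12(|\zeta_1|^2-|\zeta_2|^2)$ and $x_1+\ii y_1=\bar\zeta_1\zeta_2$, and likewise for $\vec J_2$ with $\zeta_3,\zeta_4$.

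\subsection{Averaging}

Let $\av{\cdot}$ be the average along the flow of $n$. On $\xi=0$ one has $\av{V_1}=n\mu$ (Appendix \ref{aB}). To remove the factor $n$ we replace $K$ by
\begin{equation}\label{Kt}
\widetilde K=n+\eps\mu+\eps(V_1-\av{V_1})+\eps^2(V_2-\mu V_1)-\eps^3\mu V_2 .
\end{equation}
This equals $1+(1-\eps\mu)(K-1)$ on $\xi=0$, so it has the same orbits on $\Sigma$.

\begin{proposition}\label{nf}
For every $\rho>0$ there are $C,\gamma_0>0$ such that the following holds for small $\eps$, uniformly in $\theta$. There is a real-analytic canonical map $\Phi$, which is $O(\eps)$-close to the identity on a fixed complex neighbourhood of $\{\frac12\le n\le2\}$, such that $\widetilde K\circ\Phi=N+R$ with $|R|\le Ce^{-\gamma_0/\eps}$ and
\begin{equation}\label{N}
N=n+\eps\mu+\eps^2n\,(au^2+b\mu^2-2\kappa w+dn^2)+\eps^3N_3(n,\mu,u^2,\kappa w).
\end{equation}
The function $N_3$ depends on $\eps$ and $\theta$. It is holomorphic and bounded by $C$ on the polydisc of radius $\rho$. The constant $d$ is a polynomial in $\kappa$, and
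\begin{equation}\label{ab}
a=\tfrac14(1-2\kappa-2\kappa^2)\in[-\tfrac34,\tfrac14],\qquad
b=-\tfrac1{12}(29-14\kappa+6\kappa^2)\in[-\tfrac{29}{12},-\tfrac74].
\end{equation}
\end{proposition}

The proof is given in Appendices \ref{aA} and \ref{aB}. The explicit part of \eqref{N} is a form of the known second normal form \cite{S83,CS00}. What we need in addition is that $w$ enters the remainder only through $\kappa w$. This is the reason for the uniformity in the Stark limit.

We define the slow energy $h$ by
\begin{equation}\label{hdef}
n=1-\eps\mu-\eps^2(h+d).
\end{equation}
On $\{N=1\}$ we have $h=au^2+b\mu^2-2\kappa w+O(\eps)$, so $(\mu,h)$ stays in a compact part of the polydisc $\mathcal P=\{|\mu|<2,\ |h|<5\}$. Both $\mu$ and $h$ commute with $N$. Hence, along \emph{every} orbit on $\Sigma$ and for \emph{every} ratio of the fields, $\mu\circ\Phi^{-1}$ and $h\circ\Phi^{-1}$ change by an exponentially small amount during an exponentially long time. The adiabatic invariants of \cite{BU01} were conserved on the time scales $B^{-2}$, $B^{-1}$ or $F^{-1}$.

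\subsection{The reduced system and its periodic orbits}

By the implicit function theorem, $N=1$ is equivalent to
\begin{equation}\label{W}
\kappa w=W(u,\mu,h)=\tfrac12(au^2+b\mu^2-h)+O(\eps).
\end{equation}
The function $W$ is even in $u$. For small $\eps$ it is holomorphic for $(\mu,h)\in\mathcal P$ and $u$ in any prescribed disc.

At fixed $\mu$ and $h$ one has $N-1=\eps^2(2+O(\eps))(W-\kappa w)$. Up to this factor, the motion of $(u,w,v)$ is therefore given by the vector field
\begin{equation}\label{X}
X:\qquad\dot u=2\kappa v,\qquad\dot w=2vW_u,\qquad\dot v=\kappa P_u-2wW_u .
\end{equation}
Along its orbits,
\begin{equation}\label{Q}
\dot u^2=4Q,\qquad Q=\kappa^2P-W^2 .
\end{equation}

Closed orbits of $X$ correspond to invariant $3$-tori of $N$, and zeros of $X$ to periodic orbits of the once-averaged system. Two families of zeros exist for all fields, namely $u=v=0$, $w=\pm\frac14(n^2-\mu^2)$. At $\eps=0$, the linearized equation at these points is
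\[
\ddot u=-\tfrac\kappa2\bigl[\kappa(1+\mu^2)\pm2a(1-\mu^2)\bigr]u .
\]
\begin{enumerate}
\item For $w<0$ one has $L_x=L_y=A_z=0$. These are the B-orbits of \cite{BU01}, which lie in the plane perpendicular to the magnetic field.
\item For $w>0$ one has $\vec A=s(-\mu,0,2x_1)$ and $\vec L=(2cx_1,2y_1,c\mu)$. As $B/F\to0$ these orbits lie in the plane of the two fields, so they are the BF-orbits. At $F=0$ they are circular, so they are the C-orbits, stable for $\mu^2>\frac15$.
\end{enumerate}
In the normal form, the BF-orbits thus continue to the C-orbits. This question was raised in \cite{BU01}, and the answer is implicit in \cite{CS00}. The S-, SB- and Z-orbits of \cite{BU01} correspond to double zeros $u\neq0$ of $Q$.

\section{The twist}\label{s3}

\subsection{The third action variable}

On a regular torus of $N$, the actions are $n$, $\mu$ and
\[
I=-\frac1{4\pi}\oint u\,\dd\varphi ,
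\]
up to an affine function of $n$ and $\mu$. On the shell $\{N=1\}$ we regard $I$ as a function of $(\mu,h)$. The \emph{twist} is
\begin{equation}
D=I_{\mu\mu}I_{hh}-I_{h\mu}^2 .
\end{equation}
Since \eqref{hdef} is affine, the bordered Hessian determinant of $N$ with respect to the three actions is $\pm(\partial N/\partial I)^4\eps^{-4}D$. Thus $D\ne0$ is the isoenergetic nondegeneracy condition.

Put $k=\kappa^2$ and $Y=\kappa v$, so that $Y^2=Q$. We deform the orbit into a loop in the complex $u$-plane around the two turning points. Let $\ell_1,\dots,\ell_4$ be the roots $\pm n\pm\mu$ of $P$. They are affine functions of $(\mu,h)$. For $\alpha\in\{\mu,h\}$, differentiating $\cos\varphi=W/(\kappa\sqrt P)$ at fixed $u$ gives
\[
4\pi I_\alpha=\text{const}+\oint\varphi_\alpha\,\dd u,\qquad
\varphi_\alpha=-\frac{W_\alpha}Y-\frac W{2Y}\sum_j\frac{\ell_{j,\alpha}}{u-\ell_j}.
\]
We differentiate once more, with respect to $\beta\in\{\mu,h\}$. After an integration by parts we may use the operator $\cD_j=\partial_\beta+\ell_{j,\beta}\partial_u$ in the $j$th term. It annihilates $u-\ell_j$, and we obtain
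\begin{equation}\label{Iab}
\begin{gathered}
4\pi I_{\alpha\beta}=\oint g_{\alpha\beta}\,\frac{\dd u}{Y^3},\\
g_{\alpha\beta}=-W_{\alpha\beta}Q+\frac12W_\alpha Q_\beta-\frac k2\sum_j\ell_{j,\alpha}\,\frac{P\,\cD_jW-\frac12W\,\cD_jP}{u-\ell_j}.
\end{gathered}
\end{equation}
Both $P$ and $\cD_jP$ are divisible by $u-\ell_j$. Hence $g_{\alpha\beta}$ is holomorphic, and it is even in $u$. We have assumed that the orbit avoids the $\ell_j$, but \eqref{Iab} extends to all regular tori by continuity.

\subsection{Reduction to two elliptic integrals}

By \eqref{ab}, the equation $\kappa^2=4a^2$ has the solutions $\kappa=1/\sqrt2$ and $\kappa=\sqrt{3/2}-1$ in $[0,1]$. These are the ratios \eqref{exc}. In the rest of this section we fix $\theta_0\in[0,\frac\pi2]\setminus\{\theta_1,\theta_2\}$ and take $(\eps,\theta)$ close to $(0,\theta_0)$.

We keep $W$ fixed and treat $k$ in $Q=kP-W^2$ as an independent complex variable. It ranges over a small disc around $k_0=\cos^4\theta_0$, which excludes $0$ unless $k_0=0$. All holomorphic functions constructed below converge uniformly as $(\eps,\theta)\to(0,\theta_0)$. Their limits are obtained by putting $n=1$ and dropping the error term in \eqref{W}. We call this the \emph{limit system}.

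In the limit system, $16Q$ is an even quartic with leading coefficient $\lambda=k-4a^2\neq0$. On a large disc $|u|<\rho$, Weierstrass preparation therefore gives
\begin{equation}
Q=E\,\hQ,\qquad\hQ=\hY^2=u^4+q_1u^2+q_2 ,
\end{equation}
where $E$ is even in $u$ and close to $\lambda/16$. We may assume $\rho^2>2(1+|q_1|+|q_2|)$. At $k=0$ one has $Q=-W^2$, so $\hQ$ is a square. Consequently
\begin{equation}
\Delta=q_2\,(q_1^2-4q_2)/k
\end{equation}
is holomorphic. Its limit is not identically zero for $k=k_0$: at $\mu=0$ it equals $16\lambda^{-3}(k-4h^2)(h-a)^2$. We define
\[
\Pi_j=\oint u^{2j}\frac{\dd u}{\hY},\qquad\Omega_j=\oint u^{2j}\frac{\dd u}{\hY^3},\qquad\Pi=(\Pi_0,\Pi_1).
\]

\begin{lemma}\label{red}
The quantities $\Delta I_{\alpha\beta}$ and $\Delta\,\partial_h\Pi$ are linear in $\Pi$. The coefficients are holomorphic in $(\mu,h,k)$, including at $k=0$.
\end{lemma}

\begin{proof}
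Integrating $\dd(u^{2j+1}\hY)$ gives
\[
(2j+3)\Pi_{j+2}+(2j+2)q_1\Pi_{j+1}+(2j+1)q_2\Pi_j=0 .
\]
So $\Pi_j$ is a combination of $\Pi_0$ and $\Pi_1$ with polynomial coefficients bounded by $(1+|q_1|+|q_2|)^j$. Summing the Taylor series, we see that $\oint\tilde g\,\dd u/\hY$ is linear in $\Pi$, with holomorphic coefficients, for every even $\tilde g$ holomorphic in the disc.

Integrating $\dd(u/\hY)$ and $\dd(u^3/\hY)$ gives
\begin{equation}\label{Om}
\Omega_2=q_2\Omega_0,\qquad q_1\Omega_1+2q_2\Omega_0=\Pi_0,\qquad q_2(2\Omega_1+q_1\Omega_0)=-\Pi_1 .
\end{equation}
Divide an even holomorphic function $g$ by $\hQ$, in the form $g=g_0+g_1(2u^2+q_1)+\tilde g\hQ$. Then
\[
\oint g\,\frac{\dd u}{\hY^3}=-g_0\,\frac{2q_2\Pi_0+q_1\Pi_1}{k\Delta}-g_1\frac{\Pi_1}{q_2}+\oint\tilde g\,\frac{\dd u}{\hY}.
\]
We apply this to $g=E^{-3/2}g_{\alpha\beta}$ and to $g=-\frac12u^{2j}\hQ_h$. It remains to check that $k$ divides $g_0$. At $k=0$, the number $g_0$ is the value of $g$ at the double root $u^2=-q_1/2$ of $\hQ$, which is the root of $W$. Both choices of $g$ vanish there, because $Q$, $Q_\beta$ and $\hQ_h$ do.
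\end{proof}

The function $\Delta$ also measures the distance to the singular fibres, with no loss in the Stark limit.

\begin{lemma}\label{sing}
On $\{N=1\}$, with $k=\kappa^2$, one has $|\Delta|\le C|X|^2$.
\end{lemma}

\begin{proof}
Put $U=u^2$ and $\sigma=\kappa P_U-2wW_U$. Then
\[
X=(2\kappa v,\ 4uvW_U,\ 2u\sigma),\qquad Q=\kappa^2v^2,\qquad Q_U=\kappa\sigma .
\]
The identities $q_1^2-4q_2=\hQ_U^2-4\hQ$ and $q_2=\hQ-U(U+q_1)$ give
\[
|\Delta|\le C(\kappa^2v^2+u^2)(v^2+\sigma^2)\le C(\kappa^2v^2+u^2v^2+u^2\sigma^2).
\]
Since $a=\frac14$ at $\kappa=0$, we have $\kappa+|W_U|\ge1/C$. Hence $u^2v^2\le C|X|^2$.
\end{proof}

\subsection{The limit system}

By Lemma \ref{red}, $\Delta^2D=F_0(\Pi)$ is a quadratic form in $\Pi$, and $\Pi$ solves a linear system $\Delta\,\partial_h\Pi=\mathsf A\Pi$. We need to know that the twist is nonzero for all complex solutions of this system, and not only for the real periods.

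\begin{lemma}\label{lim}
In the limit system with $\mu=0$ and $k=k_0$, no nonzero local solution of $\Delta\,\partial_h\Pi=\mathsf A\Pi$ satisfies $F_0(\Pi)\equiv0$.
\end{lemma}

\begin{proof}
Here $q_1=2(4ah-k)/\lambda$, $q_2=(k-4h^2)/\lambda$ and $Y=\frac14\sqrt\lambda\,\hY$. A prime denotes $\partial_h$. We first take $k\ne0$. Differentiating $\Pi_0$, and using the second relation in \eqref{Om}, we get
\begin{equation}\label{two}
a\Omega_1-h\Omega_0=-\tfrac14\lambda\Pi_0',\qquad k(\Omega_0-\Omega_1)=\tfrac12\lambda(\Pi_0+2h\Pi_0').
\end{equation}
Insert this in the third relation of \eqref{Om} and in $\lambda\Pi_1'=-4(aq_2\Omega_0-h\Omega_1)$. The result is
\[
\lambda\Pi_1=(k-4h^2)\bigl(\Pi_0+2(h-a)\Pi_0'\bigr),\qquad
\lambda\Pi_1'=(k-4h^2)\Pi_0'-2(a+h)\Pi_0 .
\]
For a nonzero solution, $T=\Pi_0$ is therefore a nonzero solution of
\begin{equation}\label{PF}
\bigl[(4h^2-k)(h-a)T'\bigr]'+(3h-a)T=0 .
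\end{equation}
Formula \eqref{Iab} gives $g_{hh}=-\frac18(au^2-h)$, $g_{h\mu}=0$ and $g_{\mu\mu}=-bQ+\frac18k(a-h)u^2$. Together with \eqref{two}, this yields
\begin{equation}\label{Dlim}
4\pi^2\lambda\,D=T'\,\bigl[2(h-b)T+(4h^2-k)T'\bigr].
\end{equation}
These are identities between forms in $\Pi$, and they extend to $k=0$ by continuity.

If \eqref{Dlim} vanishes identically, then so does one of its two factors. By \eqref{PF}, $T'\equiv0$ is impossible. Suppose that $(4h^2-k)T'=-2(h-b)T$. Then \eqref{PF} becomes $2(h-a)(h-b)T'=(a+2b-h)T$. The two equations are compatible only if the polynomial
\[
(a+2b-h)(4h^2-k)+4(h-a)(h-b)^2=\bigl[k+4b(b+2a)\bigr]h-k(a+2b)-4ab^2
\]
vanishes identically. But $b<0$ and $b+2a<0$ by \eqref{ab}, so the coefficient of $h$ is positive.
\end{proof}

\subsection{Elimination of the elliptic integrals}

\begin{proposition}\label{tw}
There are an integer $m$ and holomorphic functions $\cR$ on $\mathcal P$ with the following properties. As $(\eps,\theta)\to(0,\theta_0)$, the function $\cR$ converges uniformly to a limit that is not identically zero. For $(\eps,\theta)$ near $(0,\theta_0)$, every torus of $N$ on the shell with $\Delta\neq0$ satisfies
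\begin{equation}\label{twb}
\max_{0\le j\le m}|\partial_h^jD|\ge|\cR(\mu,h)|/C .
\end{equation}
\end{proposition}

\begin{proof}
Define quadratic forms with holomorphic coefficients by $F_{j+1}=\Delta\,\partial_hF_j+\nabla_\Pi F_j\cdot\mathsf A\Pi$. Along solutions of the linear system,
\[
F_j(\Pi)=(\Delta\,\partial_h)^j(\Delta^2D).
\]
In the limit system, choose a point $(0,h_0)\in\mathcal P$ where $\Delta\neq0$. A common zero $\Pi\ne0$ of all the $F_j$ at this point would be the initial value of a solution with $F_0(\Pi)\equiv0$. Lemma \ref{lim} excludes this. A nonzero binary quadratic form has at most two projective roots. Hence there are two linear combinations $F'$ and $F''$ of finitely many forms $F_0,\dots,F_m$ with no common root at $(0,h_0)$.

We use the same constant coefficients for $(\eps,\theta)$ near $(0,\theta_0)$, and let $\cR$ be the resultant of $F'$ and $F''$, evaluated at $k=\kappa^2$. Its limit does not vanish at $(0,h_0)$. The monomials $\cR\Pi_0^3$ and $\cR\Pi_1^3$ are combinations of $F'$ and $F''$ whose coefficients are linear in $\Pi$ and bounded for $|\Pi|\le1$. Therefore
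\[
|\cR|\,|\Pi|^2\le C\max_{j\le m}|F_j(\Pi)|\le C\max_{j\le m}|\partial_h^jD| .
\]
Finally, $\Pi_0=2\oint E^{1/2}\dd t$ along the orbit of $X$, and $E$ is close to a nonzero constant. The period of a closed orbit is at least the inverse of the Lipschitz constant of $X$. Thus $|\Pi|\ge1/C$.
\end{proof}

\section{The structure of phase space}\label{s4}

We put $\delta=e^{-\gamma/\eps}$, where $\gamma$ will be chosen at the end. For small $\eps$, any fixed power of $\eps$ exceeds $\delta$. The letter $\nu$ denotes exponents that may change from line to line, but do not depend on $\eps$ or $\gamma$.

We use two elementary facts on sublevel sets.
\begin{itemize}
\item[(S1)] If $f$ is real and $|f^{(j)}|\ge A$ on an interval, with $j\ge1$, then $\{|f|<\eta\}$ has length at most $C_j(\eta/A)^{1/j}$.
\item[(S2)] Let $f_0\not\equiv0$ be analytic on a compact connected real-analytic manifold. There is a $\beta>0$ such that $\{|f|<\eta\}$ has measure at most $C\eta^\beta$, for all $f$ sufficiently close to $f_0$ on a complex neighbourhood of the manifold.
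\end{itemize}
The second follows from the first, because near each point some directional derivative of the real or imaginary part of $f_0$ is nonzero.

We also need to compare $X$ with the Hamiltonian vector fields $X_n$, $X_\mu$ and $X_N$. The first two annihilate $u,w,v$, so $X_N$ is at distance at least $\eps^2|X|/C$ from their span. The field $X_n$ fixes both spins and $X_\mu$ rotates them. Hence $|X_n\wedge X_\mu|$ is bounded below by a multiple of the distance to the set $\{x_j=y_j=0,\ j=1,2\}$, on which $X$ vanishes. Therefore
\begin{equation}\label{wedge}
|X_n\wedge X_\mu\wedge X_N|\ge\eps^2|X|^2/C .
\end{equation}

\subsection{The case $\theta\neq\theta_1,\theta_2$}

By compactness of $\Theta$, it suffices to prove part 1 of Theorem \ref{main} for $(\eps,\theta)$ near a given point $(0,\theta_0)$.

\emph{Step 1.} We identify $\{N=1\}$ with $\{n=1\}$ along the rays of $\mathbb C^4$. The function $\Delta\cR$, composed with $(\mu,h)$, converges on a complex neighbourhood of this manifold. Its limit is not identically zero, since the image of $(\mu,\ au^2+b\mu^2-2\kappa w)$ has interior points. By (S2), the set where $|\Delta\cR|<\delta$ has measure at most $C\delta^\beta$. We discard it.

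\emph{Step 2.} On the remaining fibres, $|\Delta|$ and $|\cR|$ are at least $\delta/C$. By Lemma \ref{sing} and \eqref{wedge}, Lemma \ref{aa} applies to each of them, with $\delta^2$ in place of $\delta$. So each is a torus at the centre of an action--angle chart of complex width $\delta^\nu$, with bounds $\delta^{-\nu}$, and $|\partial N/\partial I|\ge\delta^\nu$.

\emph{Step 3.} In these charts $D$ is holomorphic and bounded by $\delta^{-\nu}$. By \eqref{twb} and Cauchy's estimates, each remaining torus has a tubular neighbourhood of radius $\delta^\nu$ in which one fixed derivative $\partial_h^jD$, $j\le m$, is at least $\delta/C$ in modulus. The remaining set is covered by $\delta^{-\nu}$ such tubes. In each tube, the Liouville measure has density at most $\delta^{-\nu}$ in the variables $(\mu,h)$. By (S1) and Fubini's theorem, the tori with $|D|<\delta^{\nu_1}$ have total measure at most $\delta^{-\nu+\nu_1/m}$. We fix $\nu_1$ so large that this is less than $\delta$, and discard these tori too.

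\emph{Step 4.} Every torus that is left has a bordered Hessian determinant of modulus at least $\delta^\nu$. Lemma \ref{kam} gives a tube of radius $\delta^\nu$ around it, in which KAM tori of $N+R$ fill $\{N+R=1\}$ up to measure $\delta^{-\nu}e^{-\gamma_0/(2\eps)}$. We need at most $\delta^{-\nu}$ of these tubes, even if we use only the inner half of each.

Projection along rays maps $\{N+R=1\}$ onto $\{N=1\}$. It moves points by $O(e^{-\gamma_0/\eps})$ and changes measures by a bounded factor. If $\gamma$ is small, every point of $\{N+R=1\}$ therefore either lies in one of the tubes or projects into a discarded set. We conclude that
\[
\cM(\eps,\theta)\le C\bigl(\delta^\beta+\delta+\delta^{-\nu}e^{-\gamma_0/(2\eps)}\bigr).
\]
We now take $\gamma\le\gamma_0/(2\nu+2)$, small enough for the smallness condition of Lemma \ref{kam}. The right-hand side is then at most $e^{-\gamma'/\eps}$ for some $\gamma'>0$. This proves part 1. \qed

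\subsection{The exceptional ratios}

Let $\eta=\eps+|\theta-\theta_j|$, which we may assume small. In this subsection $a,b,\kappa$ denote the values at $\theta_j$, so that $2a=\varsigma\kappa$ with $\varsigma=\pm1$. We define $G$ by
\[
G^2=\tfrac12(1+\mu^2)-\varsigma(h-b\mu^2)/\kappa .
\]
In the limit $\eta=0$ one finds
\[
G^2=(x_1+\varsigma x_2)^2+(y_1+\varsigma y_2)^2+(z_1+z_2)^2 .
\]
So $G$ is the length of a sum of two spins, and $G^2$ is uniformly distributed on $[0,1]$. Moreover $G$ is the third action, up to a sign and an affine function of $\mu$. The limiting twist is thus
\[
D_0=-\frac{\frac12+\varsigma b/\kappa}{4\kappa^2G^4},\qquad\text{and}\qquad|D_0|\ge G^{-4}/C
\]
by \eqref{ab}.

For $\eta>0$, we discard the set $G^2\le C_1\eta^{1/2}$, where $C_1$ is a large constant. It has measure $O(\eta^{1/2})$. On the rest of the shell we have $\mu^2\le G^2+O(\eta)$ and $G^2\le1+O(\eta)$, and for $|u|\le3$,
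\begin{equation}\label{Qexc}
Q=\tfrac14\kappa^2\bigl[(1-G^2)(G^2-\mu^2)-G^2u^2\bigr]+O(\eta).
\end{equation}
Hence $|Q|\ge G^2/C$ on the circle $|u|=2$, and $Q$ has exactly two zeros inside it. We use this circle as the contour in \eqref{Iab}. Each $I_{\alpha\beta}$ is then $O(G^{-3})$ and differs from its limit by $O(\eta G^{-5})$. So $D=D_0+O(\eta G^{-8})$, and $|D|\ge1/C$ if $C_1$ is large enough.

By \eqref{Qexc}, $|Q_u|\ge G^2|u|/C$ and $|Q(u)-Q(0)|\le CG^2u^2$ along the orbit. By \eqref{X} and \eqref{Q}, $|Q|\le|X|^2$ and $|Q_u|\le|X|$. It follows that
\[
|Q(0)|\le C|X|^2/G^2 .
\]
The limit of $Q(0)$ is not identically zero. We can therefore repeat Steps 1, 2 and 4, with $Q(0)$ in place of $\Delta\cR$. Step 3 is not needed. This gives $\cM\le C\eta^{1/2}+e^{-\gamma'/\eps}$, which proves part 2.

The last assertion of the theorem follows by using part 2 on arbitrarily small neighbourhoods of $\theta_1$ and $\theta_2$, and part 1 on their complement. \qed

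\section{Conclusions and outlook}

Averaging describes the weak-field problem in two senses. First, all orbits conserve two adiabatic invariants, besides the energy, for exponentially long times. Second, for every ratio of the fields except two, all but an exponentially small fraction of the orbits are quasiperiodic for all time. Chaotic layers and Arnol'd diffusion are confined to the remaining fraction. This includes the layers around the B-, C- and S-orbits, and the regime of comparable fields that \cite{BU01} singled out as the most irregular.

Three questions remain open. At $\theta_1$ and $\theta_2$, the second-order normal form has a whole sphere $G=0$ of critical points, and we have proved only a power bound. An exponential bound there would require the higher-order terms studied in \cite{ECS04}. Next, our constants come from compactness arguments and have no numerical values. Finally, we have not proved any lower bound on $\cM$.

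\appendix

\section{Averaging}\label{aA}

We use Neishtadt's method \cite{N84} in a weighted norm. A monomial $\zeta^\alpha\bar\zeta^\beta$ that commutes with $\xi$ has integer frequencies under the flows of $n$, $\mu$ and $u$. Let $l$ be its frequency under $u$, and let $j$ be its degree. For power series commuting with $\xi$, and $\rho\ge1$, we put
\[
\|f\|_\rho=\sum|f_{\alpha\beta}|\,(1+j)\,\rho^j\,c^{-|l|}.
\]
The bracket of two monomials has degree $j+j'-2$ and frequency $l+l'$, and the moduli of its coefficients sum to at most $jj'$. Since $c\le1$, this gives
\begin{equation}\label{cauchy}
\|\{f,g\}\|_{\rho-\sigma}\le\sigma^{-1}\|f\|_\rho\|g\|_\rho .
\end{equation}

\begin{lemma}\label{avg}
Let $J$ be $n$ or $\mu$, let $\av{\cdot}_J$ be the average along its flow, and let $f$ be real with $\|f\|_{4\rho}\le C_0$. Define $S_1$ by $\{S_1,J\}=f-\av f_J$ and $\av{S_1}_J=0$. For small $\eps$ there is a canonical map, $O(\eps)$-close to the identity, that transforms $J+\eps f$ into $J+g+R$, where $\{g,J\}=0$ and
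\[
\|R\|_\rho\le e^{-\gamma_0/\eps},\qquad
\bigl\|g-\eps\av f_J-\tfrac12\eps^2\av{\{f,S_1\}}_J\bigr\|_\rho\le C\eps^3 .
\]
The constants depend only on $\rho$ and $C_0$. If $f$ commutes with $n$, the map preserves $n$.
\end{lemma}

\begin{proof}
Consider $J+g+R$ with $\{g,J\}=0$ and $\av R_J=0$. Solve $\{S,J\}=R$ with $\av S_J=0$, so that $\|S\|\le\|R\|$. Write $\mathrm{ad}=\{\cdot,S\}$. The time-one map of $S$ replaces $R$ by
\[
R'=\sum_{j\ge1}\frac1{j!}\,\mathrm{ad}^jg+\sum_{j\ge1}\frac j{(j+1)!}\,\mathrm{ad}^jR .
\]
We apply \eqref{cauchy} $j$ times, with the loss $\sigma/j$ each time. If $2e\|R\|\le\sigma$, we obtain
\[
\|R'\|\le2e\,\sigma^{-1}\|R\|\,(\|g\|+\|R\|)
\]
at a radius smaller by $\sigma$. We move $\av{R'}_J$ into $g$ and repeat. Two steps with $\sigma=\rho$ give the stated expansion and $\|R\|\le C\eps^3$. After that, each step with $\sigma=C\eps$ halves $\|R\|$, and there is room for $\rho/(C\eps)$ such steps.
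\end{proof}

\begin{proof}[Proof of Proposition \ref{nf}]
We first check that $\|(\widetilde K-n)/\eps\|_\rho$ is bounded uniformly in $\theta$. The flow of $A_y$, for the time $\frac\pi2-\theta\le\frac\pi2c$, conjugates $u$ to $-L_x$. Under the flow of $L_x$, the parts of $V_1$ and $V_2$ with frequency $l$ carry a factor $c^{|l|}$, and each bracket with $A_y$ changes this frequency by $\pm1$. Hence the parts of $V_1$ and $V_2$ with frequency $l$ under $u$ are $O(c^{|l|})$. Since $n$ and $\mu$ commute with $u$, the claim follows from \eqref{Kt}.

Lemma \ref{avg} with $J=n$ now gives $n+\eps(\mu+\eps f)$, up to an exponentially small term, where $f$ is bounded in norm and commutes with $n$. We apply the lemma again with $J=\mu$. The result is a series $N$ that commutes with $\xi$, $n$ and $\mu$. Its second-order term is computed in Appendix \ref{aB}, and its remainder is $O(\eps^3)$ in norm.

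Every monomial commuting with $\xi$, $n$ and $\mu$ is a product of powers of the $|\zeta_j|^2$ and a power of $w+\ii v=\zeta_1\bar\zeta_2\bar\zeta_3\zeta_4$ or of its conjugate. On $\xi=0$ the $|\zeta_j|^2$ are linear in $n,\mu,u$. The construction is equivariant under the two discrete symmetries, so $N$ is even in $u$ and in $v$. Thus
\[
N_3=\sum_{j\ge0}f_j(n,\mu,u^2)\,\kappa^j\bigl[(w+\ii v)^j+(w-\ii v)^j\bigr].
\]
The function $w+\ii v$ has frequency $\pm2$ under $u$, so the factor $\kappa^j$ is the one provided by the weight. If the radius of the norm is large enough, then $|f_j|\le C\varrho^{-j}$ on the polydisc of radius $\rho$, with $\varrho$ as large as we wish. Finally, $\kappa^j[(w+\ii v)^j+(w-\ii v)^j]$ is a polynomial in $\kappa w$ and $\kappa^2P$, bounded by $2(2|\kappa w|+\kappa|P|^{1/2})^j$. The series therefore converges as claimed.
\end{proof}

\section{Poisson brackets}\label{aB}

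We introduce the four-vectors $M=(\vec r+\vec A,\,-\vec r\cdot\vec p)$ and $\Gamma=(r\vec p,\,r-n)$. Let $L_{ij}$ be the antisymmetric matrix with $(L_{23},L_{31},L_{12})=\vec L$ and $(L_{41},L_{42},L_{43})=\vec A$. These functions satisfy the relations of $so(4,2)$:
\[
\begin{gathered}
\{M_i,n\}=\Gamma_i,\qquad\{\Gamma_i,n\}=-M_i,\qquad\{M_i,\Gamma_j\}=n\delta_{ij},\\
\{M_i,M_j\}=\{\Gamma_i,\Gamma_j\}=-L_{ij},\qquad\{L_{ij},M_l\}=\delta_{il}M_j-\delta_{jl}M_i,
\end{gathered}
\]
and the last relation holds for $\Gamma$ as well. Moreover,
\[
M_i\Gamma_j-M_j\Gamma_i=nL_{ij},\qquad M_iM_j+\Gamma_i\Gamma_j=T_{ij}:=\sum_lL_{il}L_{jl}.
\]
Hence $\av{M_iM_j}=\av{\Gamma_i\Gamma_j}=\frac12T_{ij}$ and $\av{M_i\Gamma_j}=\frac12nL_{ij}$.

Put $\sigma=\frac23s$ and $\cL=cL_z-\sigma A_x$. From $r=n+\Gamma_4$ and $x=M_1-A_x$ we get $V_1=n\mu+V'+V''$. The two harmonics $V'$, $V''$ and their primitives along the flow of $n$ are
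\begin{align*}
V'&=\cL\Gamma_4+\sigma nM_1,& S'&=\cL M_4-\sigma n\Gamma_1,\\
V''&=\tfrac12\sigma(M_1\Gamma_4+M_4\Gamma_1),& S''&=\tfrac14\sigma(M_1M_4-\Gamma_1\Gamma_4).
\end{align*}
Brackets between different harmonics average to zero, and the relations above give
\begin{align*}
\av{\{V',S'\}}&=-n\bigl[\cL^2-4\sigma\cL A_x+\sigma(cT_{24}+\sigma T_{44})+\sigma^2(n^2+T_{11})\bigr],\\
\av{\{V'',S''\}}&=-\tfrac18\sigma^2n\,(T_{11}+T_{44}+2A_x^2),\\
\av{V_2}&=\tfrac14c^2n\,(T_{11}+T_{22}+4A_x^2+4A_y^2).
\end{align*}
We have $T_{11}+T_{22}=n^2+L_z^2-A_z^2$, $T_{11}+T_{44}=n^2-L_x^2+A_x^2$ and $T_{24}=L_xA_z-L_zA_x$. After the first averaging, the coefficient of $\eps^2$ in \eqref{Kt} is therefore $n(K_2-\mu^2)$, where
\begin{align*}
K_2={}&\tfrac14c^2\,(n^2-L_z^2+4A_x^2+4A_y^2-A_z^2)+\tfrac13cs\,(7L_zA_x-L_xA_z)\\
&-\tfrac1{36}s^2\,(17n^2-9L_x^2+51A_x^2).
\end{align*}

For the second averaging, put $x_\pm=x_1\pm x_2$. Then $A_y=y_1-y_2$ and
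\[
L_z=c\mu+sx_-,\quad A_x=-s\mu+cx_-,\quad L_x=-su+cx_+,\quad A_z=cu+sx_+ .
\]
Along the flow of $\mu$, the $x_\pm$ average to zero. Both $x_\pm^2$ and $(y_1\pm y_2)^2$ average to $\omega_\pm=\frac14(n^2-\mu^2-u^2)\pm w$. Thus
\begin{align*}
\av{K_2}_\mu={}&\bigl(\tfrac14c^2-\tfrac{17}{36}s^2\bigr)n^2-\bigl(\tfrac14c^4+\tfrac43c^2s^2+\tfrac{17}{12}s^4\bigr)\mu^2\\
&+\bigl(-\tfrac14c^4+\tfrac13c^2s^2+\tfrac14s^4\bigr)u^2+c^2\bigl(2-\tfrac13s^2\bigr)\omega_--\tfrac13c^2s^2\omega_+ .
\end{align*}
Subtracting $\mu^2$ and collecting terms gives \eqref{N} and \eqref{ab}.

\section{Action--angle variables and KAM tori}\label{aC}

\begin{lemma}\label{aa}
Let $\delta$ be small, and let $\cT\subset\{N=1\}$ be a connected fibre of $(n,\mu,N)$ on which $|X_n\wedge X_\mu\wedge X_N|\ge\delta$. Then $\cT$ is a torus with action--angle variables $(n,\mu,I;\vartheta)$. The parametrization is holomorphic for $|\mathrm{Im}\,\vartheta|<\delta^\nu$ and actions within $\delta^\nu$ of those of $\cT$, and takes values in the domain of Proposition \ref{nf}. Its derivative and that of its inverse are bounded by $\delta^{-\nu}$, and $\delta^\nu\le|\partial N/\partial I|\le C$.
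\end{lemma}

\begin{proof}
Write $(f_1,f_2,f_3)=(n,\mu,N)$, and let $\phi^t$, $t=(t_1,t_2,t_3)$, be the joint flow. The flows of $n$ and $\mu$ define a free action of a $2$-torus on $\cT$. The period lattice is therefore generated by $(2\pi,0,0)$, $(0,2\pi,0)$ and a vector $t^*$ with $|t_1^*|,|t_2^*|\le\pi$. The component $t_3^*>0$ is the period of the reduced motion. It is at least $1/C$, because the reduced vector field has a bounded Lipschitz constant.

In a ball of radius $\delta/C$ around any of its points, $\cT$ is a single graph. Its volume is thus at most $\delta^{-\nu}$. The volume is also at least $4\pi^2t_3^*\delta$, so $t_3^*\le\delta^{-\nu}$.

In the complex tube of radius $\delta/C$ around $\cT$, complete the fields $X_{f_i}$ to a frame by fields $Z_i$ with $\dd f_j(Z_i)=\delta_{ij}$. They can be chosen with $C^1$ norm at most $\delta^{-\nu}$. The linearized flow preserves the $X_{f_i}$, and preserves the $Z_i$ modulo the $X_{f_j}$. It is therefore unitriangular in this frame, and
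\[
\|\dd\phi^t\|\le\delta^{-\nu}(1+|t|)
\]
as long as the orbit stays in the tube. By continuity, complex orbits that start $\delta^\nu$-close to $\cT$ do stay in the tube for $|\mathrm{Re}\,t|\le C(1+t_3^*)$ and $|\mathrm{Im}\,t|\le\delta^\nu$.

In a Darboux chart, take the affine Lagrangian plane orthogonal to $\cT$ at one point, and parametrize it by $f=(f_1,f_2,f_3)$. Its images under $\phi^t$ give canonical coordinates $(f,t)$ with bounds $\delta^{-\nu}$. By the implicit function theorem, $t^*$ continues holomorphically to a ball of radius $\delta^\nu$ in $f$. As in the Liouville--Arnol'd theorem, $t^*(f)=2\pi\nabla I(f)$, and the angles are the components of $t$ in the basis of periods, multiplied by $2\pi$. In particular $\partial N/\partial I=2\pi/t_3^*$, and the bounds follow.
\end{proof}

We use the following KAM theorem. It is Theorem 1 of \cite{BC18}, for three degrees of freedom and Diophantine exponent $3$, combined with the bound $\lambda\le2\cdot3!/\mu$ given there.

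\begin{theorem}[Biasco and Chierchia]\label{BC}
Let $\mathcal B\subset\mathbb R^3$ be bounded. Let $H_0(p)$ and $f(p,\vartheta)$ be real-analytic and bounded for $p$ in the complex $r_0$-neighbourhood of $\mathcal B$ and $|\mathrm{Im}\,\vartheta|<s_0\le1$. Put
\[
M_0=\sup\|H_0''\|,\qquad\tau=M_0^{-3}\inf_{\mathcal B}|\det H_0''|>0,\qquad\epsilon=\sup|f|/(M_0r_0^2).
\]
There is an absolute constant $C$ such that, if $\epsilon\le\tau^8s_0^{16}/C$, then KAM tori of $H_0+f$ cover $\mathcal B\times\mathbb T^3$ up to a set of measure at most $C\max(r_0,\mathrm{diam}\,\mathcal B)^3\,\tau^{-8}s_0^{-12}\sqrt\epsilon$.
\end{theorem}

We need a version of it on a single energy level.

\begin{lemma}\label{kam}
There are exponents $\nu_2,\nu_3$ with the following property for small $\delta$. Let $N(p)$ and $R(p,\vartheta)$ be real-analytic for $|p-p_0|<\delta$ and $|\mathrm{Im}\,\vartheta|<\delta$, with $|N|\le1/\delta$, $|R|\le\eta\le\delta^{\nu_3}$ and $N(p_0)=1$. Suppose that the bordered Hessian determinant of $N$ at $p_0$ has modulus at least $\delta$. Then KAM tori cover $\{N+R=1,\ |p-p_0|<\delta^{\nu_2}\}$ up to Liouville measure $\delta^{-\nu_3}\sqrt\eta$.
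\end{lemma}

\begin{proof}
The hypotheses imply $|\nabla N(p_0)|\ge\delta^\nu$. Translate the actions so that $p_0=\nabla N(p_0)/|\nabla N(p_0)|$. On a ball of radius $\delta^\nu$ around $p_0$, the equation $(N+R)(p/\varrho,\vartheta)=1$ defines a function $\varrho(p,\vartheta)$ close to $1$ and homogeneous of degree one in $p$. We have $\frac12\varrho^2=H_0(p)+O(\delta^{-\nu}\eta)$, where $H_0$ is the function obtained for $R=0$.

By Euler's identity, $\det H_0''(p_0)$ is minus the bordered determinant of $H_0$. The latter is the bordered determinant of $N$ divided by $|\nabla N(p_0)|^4$. So $|\det H_0''|\ge\delta^\nu$ on a smaller ball, and Theorem \ref{BC} applies to $\frac12\varrho^2$, with an exceptional set of measure at most $\delta^{-\nu}\sqrt\eta$.

Dilations of $p$ map KAM tori of $\frac12\varrho^2$ to KAM tori. If a point of $\{\varrho=1\}$ lies on no such torus, then the whole ray through it is exceptional. Fubini's theorem thus gives the bound on $\{\varrho=1\}=\{N+R=1\}$. On this level the two flows differ by an analytic change of time. On a Diophantine torus, such a change is removed by solving one cohomological equation.
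\end{proof}

\end{document}
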